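\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}

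\title[A short proof of the $r$-spin monodromy theorem]{A short proof of the $r$-spin monodromy theorem for linear systems on simply connected surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Banerjee and Salter proved that a sufficiently ample linear system on a simply connected projective surface has an $r$-spin mapping class group as its monodromy group. We give a short proof, in which an induction on arcs replaces their use of the $E_6$ and $A_7$ singularities and their analysis of pure surface braid groups. The argument also applies under a weaker ampleness hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

All varieties in this paper are complex. Given a very ample line bundle $L$ on a smooth projective surface $X$, write $U_L\subset |L|$ for the set of smooth curves in the linear system. These curves are the fibers of a surface bundle over $U_L$. For $E\in U_L$, parallel transport therefore defines a homomorphism
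\[
\pi_1(U_L,E)\to\Mod(E)
\]
to the mapping class group. Its image $\Gamma_L$ is the \emph{topological monodromy group}.

By adjunction, an $r$th root $M$ of $\omega_X\otimes L$ restricts to an $r$th root of $\omega_E$. This is an \emph{$r$-spin structure} $\phi_M$, and $\Gamma_L$ lies in its stabilizer $\Mod(E)[\phi_M]$. Banerjee and Salter \cite{BS25} showed that the two groups are equal when $X$ is simply connected and $L$ is sufficiently ample. Our aim is to give a simpler proof of their result, in the following more general form.

\begin{maintheorem}\label{thm:main}
Let $X$ be a smooth, simply connected projective surface, and let $L=L_1\otimes L_2$ with $L_1$ and $L_2$ very ample. Assume that
\begin{enumerate}
\item $L_1\cdot L_2\ge 6$,
\item the smooth curves in $|L_1|$ have positive genus.
\end{enumerate}
Let $M$ be the root of $\omega_X\otimes L$ of maximal order $r$. Then for every $E\in U_L$,
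\[
\Gamma_L=\Mod(E)[\phi_M].
\]
\end{maintheorem}

\begin{remark}[The hypotheses]
Theorem \ref{thm:main} covers plane curves of degree at least $5$. It also covers $\mathcal O_X(k)$ for all $k\ge3$ when $X\subset\CP^N$ is simply connected of degree at least $3$. Condition (2) cannot be omitted, since curves of bidegree $(2,k)$ on $\CP^1\times\CP^1$ are hyperelliptic.
\end{remark}

\para{Corollary: jet ample line bundles} Recall that a $6$-jet ample line bundle is very ample, and that its global sections realize every $6$-jet at every point. The main theorem of \cite{BS25} is the following special case of Theorem \ref{thm:main}.

\begin{corollary}[{\cite[Theorem A]{BS25}}]\label{cor:BS}
Let $X$ be a smooth, simply connected projective surface, and let $L=L_1\otimes L_2$ with $L_1$ $6$-jet ample and $L_2$ very ample. Then $\Gamma_L=\Mod(E)[\phi_M]$, where $M$ is the maximal root of $\omega_X\otimes L$.
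\end{corollary}
\begin{proof}
Let $D\in|L_2|$ be smooth. Some section of $L_1|_D$ vanishes to order exactly $6$ at a point, which gives (1). Some curve in $|L_1|$ has a cusp $z^2+w^3=0$. Nearby smooth curves contain the Milnor fiber of the cusp, a one-holed torus, which gives (2).
\end{proof}

\para{Previous work} Monodromy groups of this kind were studied on toric surfaces by Cr\'etois--Lang \cite{CL} and Salter \cite{Sal}, and on complete intersections by Banerjee--Salter \cite{BS24}. The general result is due to \cite{BS25}. It is applied in \cite{LL}, and its methods are used further in \cite{Ban}. We know of no other proof.

Our strategy is that of \cite{BS24,BS25}. We owe to those papers the degeneration of $E$ to a union $C\cup D$, the vanishing cycles and simple braids that come from tangencies of $C$ with $D$, and the idea of bringing in $\pi_1(X)=1$ through the monodromy that is trivial on $D$. Like \cite{BS25}, we finish by quoting generation theorems of Calderon and Salter \cite{CS21,CS23}. No result of \cite{BS24,BS25} is assumed. The induction on arcs in Lemma \ref{lem:surgery} is adapted from Qiu's work on braid twist groups \cite{Qiu}.

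\para{Overview of the argument} Take transverse smooth curves $C\in|L_1|$ and $D\in|L_2|$, and let $E$ be a smoothing of $C\cup D$. Arcs $\alpha\subset C$ and $\beta\subset D$ joining the same two points of $C\cap D$ combine to give a simple closed curve on $E$. The problem is to decide when the twist about this curve belongs to $\Gamma_L$. In \cite{BS25}, this is done by embedding versal deformations of the $E_6$ and $A_7$ singularities in the linear systems, building from them a subsurface of genus $6$ with known monodromy, and using that subsurface to determine which pure simple braids on $C$ occur with trivial monodromy on $D$.

We bypass these steps by looking only at orbits of arcs. Call two arcs on $C$ equivalent if they differ by monodromy that is trivial on $D$. Twisting about a vanishing cycle of $C$ can move an arc $\alpha$ off a second arc $\delta$ that crosses it once. It follows that the half-twist about $\delta$ preserves the class of $\alpha$. An induction extends this to any number of crossings. Hence, when $\alpha$ is dragged across points of $C\cap D$, its class depends only on the signed number of points crossed. This leads to the main lemma (Lemma \ref{lem:main}), in which the correction needed for a pair $(\alpha,\beta)$ is a single integer. One point-push then corrects a whole configuration of curves at once. Finally, a Chern class computation identifies the spin structure, with no appeal to the relative Picard group of the universal curve.

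\para{Organization of the paper} Section \ref{S:spin} states the results of Calderon and Salter. Section \ref{S:smoothing} treats pencils and smoothings, and Section \ref{S:braids} treats braids. These are combined in Section \ref{S:elements} to produce monodromy. Section \ref{S:mainlemma} proves the main lemma, and Section \ref{S:proof} proves Theorem \ref{thm:main}.

\section{$r$-spin mapping class groups}\label{S:spin}

\subsection{Spin structures and framings}
See \cite{Sal,CS21} for this background, and \cite{FM} for standard facts about mapping class groups. An \emph{$n$-spin structure} on a closed oriented surface $E$ is a class $\phi\in H^1(UTE;\Z/n)$ that takes the value $1$ on the fiber of the unit tangent bundle $UTE$. Any two differ by an element of $H^1(E;\Z/n)$. Evaluating $\phi$ on the tangent lift of an oriented simple closed curve $c$ gives the \emph{winding number} $\phi(c)$. A nonseparating curve $c$ is \emph{admissible} if $\phi(c)=0$. This happens exactly when the Dehn twist $T_c$ lies in the stabilizer $\Mod(E)[\phi]$.

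A \emph{framing} of a surface $S$ with boundary is a nowhere vanishing vector field. It defines integer winding numbers, and so a notion of admissible curve. Homotopy classes of framings form a torsor over $H^1(S;\Z)$.

In the setting of Theorem \ref{thm:main}, the root $M|_E$ of $\omega_E$ defines a cyclic $r$-fold cover of $UTE$, whose class is $\phi_M$. The cover varies continuously with $E$, so
\begin{equation}\label{eq:easy}
\Gamma_L\le\Mod(E)[\phi_M].
\end{equation}
As $X$ is simply connected, $\Pic(X)$ embeds in the free abelian group $H^2(X;\Z)$. Thus $\omega_X\otimes L$ has an $n$th root if and only if $n$ divides $r$.

\subsection{Generating sets}
We quote two theorems of surface topology, each in the form in which it will be used.

\begin{definition}[Assemblage]
Let $S_0$ be a regular neighborhood of a collection of simple closed curves, any two of which are disjoint or cross once. Suppose that their intersection graph is a tree containing the $E_6$ diagram, and that $S_0$ has genus at least $5$. Enlarge $S_0$ to a surface $S$ in finitely many steps, each of which adds a neighborhood of a simple closed curve meeting the current surface in a single nonseparating arc. The initial curves and the added curves together form an \emph{assemblage} on $S$. The initial curves are its \emph{core}.
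\end{definition}

The curves of an assemblage are a basis of $H_1(S;\Z)$. Hence $S$ has a framing in which they all have winding number zero.

\begin{theorem}[{\cite[Theorem B(II)]{CS23}}]\label{thm:assemblage}
Let $\xi$ be a framing of $S$ in which the curves of an assemblage have winding number zero. The group generated by the twists about these curves contains $T_c$ for every $\xi$-admissible curve $c\subset S$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 6.1 and Theorem C(3)]{CS21}}]\label{thm:closed}
Let $E$ be a closed surface of genus $g\ge5$, and let $\tilde\psi$ be a $(2g-2)$-spin structure on $E$.
\begin{enumerate}
\item The twists about $\tilde\psi$-admissible curves generate $\Mod(E)[\tilde\psi]$.
\item Let $v_1,\dots,v_k$ be nonseparating simple closed curves, and let $\psi$ be the reduction of $\tilde\psi$ modulo $\gcd(2g-2,\tilde\psi(v_1),\dots,\tilde\psi(v_k))$. Then $\Mod(E)[\tilde\psi]$ and the twists $T_{v_i}$ together generate $\Mod(E)[\psi]$.
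\end{enumerate}
\end{theorem}

\section{Sections of products of line bundles}\label{S:smoothing}

From now on $X,L_1,L_2$ are as in Theorem \ref{thm:main}, and $d=L_1\cdot L_2\ge6$. We write $g_C$ for the genus of a curve $C$.

\subsection{Lefschetz pencils}\label{SS:pencils}
Let $A$ be a very ample line bundle on $X$. We use the following classical facts; see \cite{Lam} and \cite[Chapter 8]{GS}.

Let $Y$ be either $X$ or a smooth connected curve in $X$. The members of $|A|$ that do not cut out a smooth divisor on $Y$ form the dual variety $Y^\vee\subsetneq|A|$. It is irreducible (or empty), and by biduality it determines $Y$. A general pencil through a given point outside $Y^\vee$ induces a Lefschetz pencil on $Y$. When $Y$ is a curve, this is a branched cover $Y\to\CP^1$ with a single, simple ramification point over each branch value.

Suppose that the smooth members of $|A|$ have positive genus. Take a Lefschetz pencil on $X$, with disjoint paths from a smooth member to the nodal members. Since $\pi_1(X)=1$, the resulting vanishing cycles normally generate the fundamental group of the smooth member. Their homology classes are conjugate up to sign under the monodromy, so none is zero. Thus the vanishing cycles are nonseparating, and the nodal members are irreducible.

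\subsection{Smoothing $C\cup D$}\label{SS:smoothing}
Let $W$ be the space of triples $(f_1,f_2,h)$ of sections of $L_1,L_2,L$ such that $C=Z(f_1)$ and $D=Z(f_2)$ are smooth and transverse, and $h$ has no zero on
\[
\bx=C\cap D=\{x_1,\dots,x_d\}.
\]
Put $E=Z(f_1f_2-\eps h)$. If $e$ is a local frame of $L_1$ at $x_i$, then $z=f_1/e$ and $w=f_2e/h$ are local coordinates, in which $E$ is given by $zw=\eps$. So for small $\eps\ne0$ the curve $E$ is smooth, and there is a map $E\to C\cup D$ that collapses a circle $\Delta_i$ to each $x_i$ and is a homeomorphism elsewhere. The circles $\Delta_i$ cut $E$ into two subsurfaces $\tilde C$ and $\tilde D$.

Along a path in $W$, one small $\eps>0$ works throughout and this description is locally trivial. The path thus gives a path in $U_L$ whose parallel transport covers the parallel transports of the marked surfaces $(C,\bx)$ and $(D,\bx)$. For fixed $f_1,f_2$, the excluded sections $h$ form $d$ complex hyperplanes. Hence every path of smooth transverse pairs $(C,D)$ lifts to $W$, with any prescribed lifts of its endpoints.

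Fix a basepoint of $W$. As $U_L$ is connected, it is enough to prove Theorem \ref{thm:main} for the corresponding curve $E$. Let
\[
G\le\Mod(C,\bx)\times\Mod(D,\bx)
\]
be the image of $\pi_1(W)$. The two coordinates of an element of $G$ induce the same permutation of $\bx$.

\begin{lemma}\label{lem:boundary}
Each $T_{\Delta_i}$ belongs to $\Gamma_L$.
\end{lemma}
\begin{proof}
Keep $f_1,f_2$ fixed and let $h$ run around a loop. The monodromy is trivial away from the $\Delta_j$, and it twists about $\Delta_j$ as many times as $h(x_j)$ winds around zero. Since $L$ is very ample, the hyperplanes $\{h(x_j)=0\}$ are distinct. A meridian of the $i$th hyperplane therefore has monodromy $T_{\Delta_i}^{\pm1}$.
\end{proof}

\subsection{Pairs of arcs}
An \emph{arc} on a surface with marked points is an embedded path that joins two distinct marked points and meets no others. Arcs are considered up to isotopy through such paths.

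\begin{definition}[Realized pair]
A \emph{pair} $(\alpha,\beta)$ consists of arcs on $(C,\bx)$ and $(D,\bx)$ with the same endpoints. A \emph{lift} of the pair is a simple closed curve $c\subset E$ that crosses $\partial\tilde C$ twice and collapses to $\alpha\cup\beta$. The pair is \emph{realized} if $T_c\in\Gamma_L$.
\end{definition}

Two lifts differ by twists about the $\Delta_i$, so by Lemma \ref{lem:boundary} the choice of lift does not matter. By \S\ref{SS:smoothing}, parallel transport along a path of smooth transverse pairs $(C,D)$ takes realized pairs to realized pairs. In particular, $G$ preserves the set of realized pairs. The first examples come from tangencies, by the method of real pictures \cite{AC}.

\begin{lemma}\label{lem:tacnode}
Suppose that $C=Z(f_1)$ and $D_0=Z(f_2)$ are smooth, and transverse except for a simple tangency at $p$. Let $D_t=Z(f_2+tf_2')$, where $f_2'(p)\ne0$. For small $t>0$, let $\alpha\subset C$ and $\beta\subset D_t$ be the short arcs joining the two points of $C\cap D_t$ near $p$. Then $(\alpha,\beta)$ is realized. The same holds with the roles of $C$ and $D$ exchanged.
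\end{lemma}
\begin{proof}
Choose $h$ with no zero on $C\cap D_0$. For small $t$ and small $\eps\ne0$, the curve $Z(f_1(f_2+tf_2')-\eps h)$ is smooth outside a small ball about $p$. In the ball, $w=f_1f_2'/h$ is a coordinate cutting out $C$. The Morse lemma with parameter $w$ gives a second coordinate $z$ such that $f_2/f_2'=-z^2-q(w)$, with $q(0)=0$. Since $D_0$ is smooth, $q'(0)\neq0$, and after rescaling $h$ we have $q'(0)=1$. Our curve is then the level set $F=\eps$ of
\[
F=w\,(t-z^2-q(w)).
\]
The function $F$ has three critical points in the ball, all nondegenerate: the two points $(\pm\sqrt t,0)$ on the level $F=0$, and a third close to $(0,t/2)$. This remains true as $q(w)$ is deformed linearly to $w$, so we may determine the vanishing cycle of the third point in the case $q(w)=w$.

In that case, for $0<\eps<t^2/4$, the real locus of $F=\eps$ contains an oval $c$ lying between the line $w=0$ and the parabola $w=t-z^2$. As $\eps\to0$ the oval converges to $\alpha\cup\beta$, so it is a lift of this pair. As $\eps\to t^2/4$ it shrinks to the third critical point. The Picard--Lefschetz formula gives $T_c\in\Gamma_L$.
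\end{proof}

\section{Simple braids and arcs}\label{S:braids}

Let $\Sigma$ be a connected oriented surface with a finite set $\bx$ of at least three marked points. The braid group $\Br(\Sigma,\bx)$ maps to $\Mod(\Sigma,\bx)$ by isotopy extension, and we use the same symbol for a braid and its image. The half-twist about an arc $\delta$ is written $\sigma_\delta$.

\subsection{Simple braids}
Adding up the strands of a braid defines a homomorphism $\lambda:\Br(\Sigma,\bx)\to H_1(\Sigma;\Z)$. Following \cite{Shi,BS25}, we call the braids in its kernel \emph{simple}. The next fact is standard.

\begin{lemma}\label{lem:simple}
The group of simple braids is generated by the half-twists.
\end{lemma}
\begin{proof}
The half-twists are simple and form a conjugacy class. Put $n=|\bx|$. The kernel of the surjection $\Br(\Sigma,\bx)\to\pi_1(\Sigma)^n\rtimes\mathfrak S_n$ is normally generated by meridians of the diagonals in $\Sigma^n$, which are squares of half-twists. So the quotient of $\Br(\Sigma,\bx)$ by the half-twists is the quotient of $\pi_1(\Sigma)^n\rtimes\mathfrak S_n$ by the normal closure of $\mathfrak S_n$. This identifies $n$ commuting copies of $\pi_1(\Sigma)$ with one another, leaving $H_1(\Sigma;\Z)$.
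\end{proof}

\subsection{An induction on arcs}
The following lemma will be used twice; compare \cite[Lemma 3.14]{Qiu}.

\begin{lemma}\label{lem:surgery}
Let $\Lambda\subset\Sigma$ be a properly embedded $1$-manifold that misses $\bx$ and has connected complement. Let $\cA$ be a set of arcs such that $\sigma_{\delta'}^{\pm1}(\delta'')\in\cA$ whenever $\delta',\delta''\in\cA$. If $\cA$ contains all arcs that cross $\Lambda$ at most once, then it contains all arcs.
\end{lemma}
\begin{proof}
Let $\delta$ cross $\Lambda$ transversely $k\ge2$ times, and induct on $k$. The segments of $\delta$ before the first crossing and after the last are slits, which do not disconnect $\Sigma\setminus\Lambda$. So a third marked point can be joined to the remaining part of $\delta$ by an embedded path $\tau$ that avoids $\Lambda$, the slits and the other marked points. Stop $\tau$ when it first meets $\delta$. Cut $\delta$ there, and extend both halves along $\tau$ to obtain arcs $\delta'$ and $\delta''$. Each crosses $\Lambda$ fewer than $k$ times. The arcs $\delta,\delta',\delta''$ bound a triangle with no marked point in its interior, so $\delta=\sigma_{\delta'}^{\pm1}(\delta'')\in\cA$.
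\end{proof}

\begin{corollary}\label{cor:graph}
Let $\Sigma$ be closed. Suppose that arcs $\delta_1,\dots,\delta_k$ are the edges of an embedded graph with vertex set $\bx$ whose complement is a union of disks. Let $H$ be the group generated by the $\sigma_{\delta_j}$. Then every arc lies in the $H$-orbit of some $\delta_j$, and $H$ contains all simple braids.
\end{corollary}
\begin{proof}
Every arc can be isotoped into a regular neighborhood $\Sigma'$ of the graph. Choose a spanning tree, and let $\Lambda$ consist of the cocores of the bands of $\Sigma'$ along the other edges. Cutting $\Sigma'$ along $\Lambda$ leaves a disk $P$, and the half-twists about the edges of the tree generate $\Br(P,\bx)$ \cite{Ser}. This group is transitive on the arcs in $P$. For each cocore, it is also transitive on the arcs that cross that cocore once and miss the others. So the union $\cA$ of the $H$-orbits of the $\delta_j$ satisfies the hypotheses of Lemma \ref{lem:surgery} on $\Sigma'$, and contains every arc. It follows that $H$ contains every half-twist, and Lemma \ref{lem:simple} applies.
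\end{proof}

\section{Monodromy elements from pencils}\label{S:elements}

All the elements of $G$ that we need arise by moving one of $C,D$ in a pencil while the other stays fixed. Part (1) below is close to results of \cite{BS24,BS25}.

\begin{proposition}\label{prop:pencil}
\leavevmode
\begin{enumerate}
\item Every arc on $D$ belongs to a realized pair, and every simple braid on $D$ is the $D$-coordinate of an element of $G$. The same statements hold for $C$.
\item There is a set $V$ of nonseparating simple closed curves on $C$, disjoint from $\bx$, such that $V$ normally generates $\pi_1(C)$ and $(T_v,1)\in G$ for all $v\in V$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take a general pencil $C_t$ in $|L_1|$ with $C_0=C$. It is a Lefschetz pencil on both $X$ and $D$. It also misses $X^\vee\cap D^\vee$, which has codimension at least two by \S\ref{SS:pencils}. So its nodal members meet $D$ in $d$ distinct points, and its members tangent to $D$ are smooth. Join $0$ to the parameters of all these special members by paths that are disjoint away from $0$.

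Near a nodal member, the points of $C_t\cap D$ stay in disjoint small disks of $D$, away from the node. The loop around this member therefore has monodromy $(T_v,1)$, where $v$ is the vanishing cycle. By \S\ref{SS:pencils} and the hypothesis $g_C\ge1$, this proves (2).

Now consider the branched cover $D\to\CP^1$, whose fiber over $0$ is $\bx$. The path to the $j$th branch value has two lifts that meet at the ramification point, and these form an arc $\beta_j$. Its other lifts are segments with one free end. The complement of all the paths to branch values is a disk over which the cover is trivial, so the $\beta_j$ form a graph as in Corollary \ref{cor:graph}.

Transport along the $j$th path shrinks $\beta_j$ to the short arc of Lemma \ref{lem:tacnode}, so $\beta_j$ belongs to a realized pair. The loop around the $j$th branch value gives an element of $G$ with $D$-coordinate $\sigma_{\beta_j}$. Since $G$ preserves the set of realized pairs, Corollary \ref{cor:graph} proves (1) for $D$. This argument did not use the genus hypothesis, so a pencil in $|L_2|$ proves (1) for $C$.
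\end{proof}

\section{The main lemma}\label{S:mainlemma}

\subsection{Statement}
Let $\alpha$ be an oriented arc on $C$, and let
\[
B_\alpha=\Br(C\setminus\partial\alpha,\ \bx\setminus\partial\alpha)
\]
be the group of braids in which the endpoints of $\alpha$ stay still. For $b\in B_\alpha$, write $\pair{b,\alpha}$ for the intersection number of $\lambda(b)\in H_1(C\setminus\partial\alpha)$ with $[\alpha]\in H_1(C,\partial\alpha)$. This is the signed number of times the strands of $b$ cross $\alpha$. The following result takes the place of \cite[Lemma 7.1]{BS25}.

\begin{lemma}\label{lem:main}
For every pair $(\alpha,\beta)$ there is an integer $k(\alpha,\beta)$ such that $(b\alpha,\beta)$ is realized whenever $b\in B_\alpha$ and $\pair{b,\alpha}=k(\alpha,\beta)$.
\end{lemma}

To prove it, put $K=\{u\in\Mod(C,\bx):(u,1)\in G\}$. This group fixes each marked point and contains $T_v$ for all $v\in V$. Write $\alpha\sim\alpha'$ if the arcs $\alpha,\alpha'$ lie in the same $K$-orbit. If $(\alpha,\beta)$ is realized and $\alpha\sim\alpha'$, then $(\alpha',\beta)$ is realized. By Proposition \ref{prop:pencil}(1), simple braids normalize $K$, so they preserve the relation $\sim$.

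\subsection{Two properties of the equivalence relation}

\begin{lemma}\label{lem:count}
If $b\in B_\alpha$ and $\pair{b,\alpha}=0$, then $b\alpha\sim\alpha$.
\end{lemma}
\begin{proof}
We treat half-twists first, and then general braids.

\para{Step 1: One crossing} Call $(\alpha,\delta)$ a \emph{cross} if these two arcs on $C$ have four distinct endpoints and cross exactly once. We claim that $\sigma_\delta\alpha\sim\alpha$ for every cross.

Choose $v\in V$ and an arc $\alpha_0$ crossing $v$ once. After an isotopy, $\alpha_0$ and $T_v\alpha_0$ meet only at their endpoints, and their union is a closed curve isotopic in $C$ to $v$. Its complement is connected. So a short transversal to $\alpha_0$ extends to an arc $\delta_0$ that misses $T_v\alpha_0$ and forms a cross with $\alpha_0$. Then
\[
\sigma_{\delta_0}\alpha_0\ \sim\ \sigma_{\delta_0}T_v\alpha_0\ =\ T_v\alpha_0\ \sim\ \alpha_0 .
\]
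Any other cross is the image of $(\alpha_0,\delta_0)$ under a braid, because any two crosses are ambient isotopic and have connected complement. We can make this braid simple by first pushing a fifth marked point around a suitable loop in the complement of the tree $\alpha_0\cup\delta_0$. Since simple braids preserve $\sim$, the claim follows.

\para{Step 2: All half-twists} Let $\cA$ be the set of arcs $\delta$ on $(C\setminus\partial\alpha,\bx\setminus\partial\alpha)$ such that $\sigma_\delta$ fixes the equivalence class of $\alpha$. The simple braids fixing this class form a group, so $\cA$ has the closure property in Lemma \ref{lem:surgery}. It contains the arcs disjoint from $\alpha$ and, by Step 1, those crossing $\alpha$ once. Taking $\Lambda$ to be the interior of $\alpha$, we conclude that $\cA$ contains all arcs.

\para{Step 3: General braids} If $\pair{b,\alpha}=0$, then $\lambda(b)\in H_1(C\setminus\partial\alpha)$ is the class of a loop in $C\setminus\alpha$. Pushing a marked point around such a loop gives $b'\in B_\alpha$ with $b'\alpha=\alpha$ and $\lambda(b')=\lambda(b)$. By Lemma \ref{lem:simple} for the surface $C\setminus\partial\alpha$, the braid $b(b')^{-1}$ is a product of half-twists in $B_\alpha$ and their inverses. Step 2 gives $b\alpha=b(b')^{-1}\alpha\sim\alpha$.
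\end{proof}

\begin{lemma}\label{lem:homotopy}
If $\alpha$ and $\alpha'$ have the same endpoints, then $b\alpha\sim\alpha'$ for some $b\in B_\alpha$.
\end{lemma}
\begin{proof}
Let the endpoints be $x_1,x_2$, and let $\overline K$ be the image of $K$ in $\Mod(C,\{x_1,x_2\})$. Every pure braid on $x_1,x_2$ extends to a simple pure braid on $\bx$, since a push of $x_3$ can cancel its homology class. So these two-strand braids normalize $\overline K$. As each $v\in V$ is nonseparating, they act transitively on the simple closed curves in $C\setminus\{x_1,x_2\}$ that are isotopic to $v$ in $C$. Hence $\overline K$ contains the twists about all such curves.

Consider the simple loops $\gamma$ in $C\setminus\{x_2\}$, based at $x_1$, that are isotopic in $C$ to a member of $V$. The push of $x_1$ around $\gamma$ is the quotient of the twists about the two boundary curves of a neighborhood of $\gamma$, so it lies in $\overline K$. We claim that these loops generate $\pi_1(C\setminus\{x_2\},x_1)$. The subgroup they generate is normal, because point-pushing permutes them and acts by conjugation. It contains a loop encircling $x_2$, because $\gamma$ can be slid across $x_2$. The quotient is therefore $\pi_1(C)$ modulo the normal closure of $V$, which is trivial.

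Thus $\overline K$ contains all pushes of $x_1$. These act transitively on the arcs of $(C,\{x_1,x_2\})$: slide $x_1$ along one arc until it is close to $x_2$, and then back along the other. So there is $u\in K$ such that an isotopy of $C$ fixing $x_1,x_2$ carries $\alpha$ to $u\alpha'$. Follow this by an isotopy supported in the connected surface $C\setminus u\alpha'$ that returns the other marked points to their places. The result is a braid $b\in B_\alpha$ with $b\alpha=u\alpha'\sim\alpha'$.
\end{proof}

\subsection{Proving the main lemma}
\begin{proof}[Proof of Lemma \ref{lem:main}]
By Proposition \ref{prop:pencil}(1), some pair $(\alpha',\beta)$ is realized. By Lemma \ref{lem:homotopy}, $b_0\alpha\sim\alpha'$ for some $b_0\in B_\alpha$. Set $k(\alpha,\beta)=\pair{b_0,\alpha}$. The arcs $\alpha$ and $b_0\alpha$ have the same class in $H_1(C,\partial\alpha)$. So if $\pair{b,\alpha}=k(\alpha,\beta)$, then $\pair{bb_0^{-1},b_0\alpha}=0$. Lemma \ref{lem:count} now gives $b\alpha\sim b_0\alpha\sim\alpha'$.
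\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{S:proof}

\subsection{Building an assemblage}
Note that $g_E=g_C+g_D+d-1\ge6$.

\begin{proposition}\label{prop:contains}
There is a $(2g_E-2)$-spin structure $\tilde\psi$ on $E$ with $\Mod(E)[\tilde\psi]\le\Gamma_L$.
\end{proposition}
\begin{proof}
We construct an assemblage on the complement of a disk in $E$, all of whose twists lie in $\Gamma_L$.

\para{Step 1: Choosing arcs} Present $D$ as a $(4g_D+2)$-gon with opposite sides identified. The sides form a graph with two vertices and $2g_D+1$ edges joining them. Arrange that the vertices are $x_1$ and $x_d$, and that $x_2,\dots,x_{d-1}$ lie in order along one edge. We obtain arcs $\beta_1,\dots,\beta_m$ with disjoint interiors that cut $D$ into a single disk. Number them so that $\beta_i$ joins $x_i$ to $x_{i+1}$ for $i<d$.

On $C$, choose a chain $a_1,\dots,a_{2g_C}$ of simple closed curves: consecutive curves cross once and the others are disjoint. Its complement is a disk. Choose also a segment that crosses $a_1$ once and misses the other $a_j$. After an isotopy of this picture, the points $x_1,\dots,x_{d-1}$ divide the segment into arcs $\alpha_1,\dots,\alpha_{d-2}$, where $\alpha_i$ joins $x_i$ to $x_{i+1}$, the crossing with $a_1$ is interior to $\alpha_2$, and $x_d$ lies off the segment and the chain.

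\para{Step 2: One point-push} Consider the pairs
\begin{equation}\label{eq:pairs}
(\alpha_i,\beta_i)\quad(1\le i\le d-2),\qquad
(T_{a_j}\cdots T_{a_1}\alpha_2,\ \beta_2)\quad(1\le j\le 2g_C).
\end{equation}
Their first members have classes $[\alpha_i]$ and $[\alpha_2]\pm[a_1]\pm\dots\pm[a_j]$, which form a basis of $H_1(C,\{x_1,\dots,x_{d-1}\})$. By duality, a loop in $C\setminus\{x_1,\dots,x_{d-1}\}$ based at $x_d$ can be chosen to have any prescribed intersection numbers with these arcs. Prescribe the integers given by Lemma \ref{lem:main}, and let $b$ be the push of $x_d$ around the loop. Replace each $\alpha_i$ and $a_j$ by its image under $b$. The description in Step 1 still holds, and now all the pairs \eqref{eq:pairs} are realized.

Choose disjoint lifts $c_1,\dots,c_{d-2}$ of the pairs $(\alpha_i,\beta_i)$, so that $T_{c_i}\in\Gamma_L$. View the $a_j$ as curves on $\tilde C$, and put $c'_0=c_2$ and $c'_j=T_{a_j}(c'_{j-1})$. Each $c'_j$ lifts a pair in \eqref{eq:pairs}, so $T_{c'_j}\in\Gamma_L$. Since $a_j$ crosses $c'_{j-1}$ once, the braid relation gives $a_j=T_{c'_{j-1}}(c'_j)$. Hence $T_{a_j}\in\Gamma_L$ for all $j$.

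\para{Step 3: The assemblage} As the core, take the two chains
\[
\Delta_1,\,c_1,\,\Delta_2,\,c_2,\,\dots,\,c_{d-2},\,\Delta_{d-1}
\qquad\text{and}\qquad a_1,\dots,a_{2g_C}.
\]
Their twists lie in $\Gamma_L$ by Step 2 and Lemma \ref{lem:boundary}. The chains meet only where $a_1$ crosses $c_2$. So the intersection graph is a tree, in which $c_1,\Delta_2,c_2,\Delta_3,c_3,a_1$ span an $E_6$ diagram. The core curves cut $\tilde C$ into a collar of $\Delta_d$. As their regular neighborhood we may therefore take the union $S_0$ of $\tilde C$ with bands in $\tilde D$ along $\beta_1,\dots,\beta_{d-2}$. Its genus is $g_C+d-2\ge5$.

For $d-1\le i\le m$, Proposition \ref{prop:pencil}(1) provides a realized pair containing $\beta_i$; let $c_i$ be a lift. Attach bands along these $\beta_i$ one at a time. At each stage, $c_i$ meets the surface already built in the single arc $c_i\cap\tilde C$. This arc is nonseparating, as it crosses a curve parallel to some $\Delta_j$ exactly once. We obtain an assemblage on a surface $S$ whose complement in $E$ is one disk. By Theorem \ref{thm:assemblage}, there is a framing $\xi$ of $S$ such that $\Gamma_L$ contains the twist about every $\xi$-admissible curve.

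\para{Step 4: Filling in the disk} Extend $\xi$ to a vector field on $E$ with a single zero, necessarily of index $2-2g_E$. Sliding a curve across the zero changes its winding number by $\pm(2g_E-2)$, so $\xi$ defines a $(2g_E-2)$-spin structure $\tilde\psi$. A nonseparating curve can be slid across the zero from either side. Hence every $\tilde\psi$-admissible curve is isotopic in $E$ to a $\xi$-admissible curve in $S$, and its twist lies in $\Gamma_L$. Theorem \ref{thm:closed}(1) completes the proof.
\end{proof}

\subsection{Spin structures and roots of the adjoint bundle}
Fix a Lefschetz pencil in $|L|$ through $E$, with vanishing cycles $v_1,\dots,v_k$. By \S\ref{SS:pencils}, they are nonseparating and generate $H_1(E;\Z)$. Their twists lie in $\Gamma_L$, so they are $\phi_M$-admissible by \eqref{eq:easy}. For the case $n=2$ of the next lemma, compare \cite{Sti}.

\begin{lemma}\label{lem:root}
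Let $\psi$ be an $n$-spin structure on $E$ with $\psi(v_i)=0$ for all $i$. Then $n$ divides $r$, and $\psi$ is the reduction of $\phi_M$ modulo $n$.
\end{lemma}
\begin{proof}
Let $\pi:\hat X\to X$ be the blowup of the base points, with exceptional classes $e_j$. The canonical class of $\hat X$ and the class of a fiber of $\hat X\to\CP^1$ are
\[
\kappa=\pi^*c_1(\omega_X)+\sum e_j,\qquad F=\pi^*c_1(L)-\sum e_j .
\]
Let $R\subset\CP^1$ be the set of regular values, $X^\circ\subset\hat X$ its preimage, and $Y\to X^\circ$ the vertical unit tangent bundle. Then $Y\to R$ is a bundle with fiber $UTE$. Its monodromy is generated by the $T_{v_i}$, and so fixes $\psi$. Since $R$ is homotopy equivalent to a graph, $\psi$ extends to a class in $H^1(Y;\Z/n)$. This class is $1$ on the circle fibers, so by the Gysin sequence the Euler class of $Y\to X^\circ$ vanishes modulo $n$. That Euler class is $-\kappa|_{X^\circ}$, because $TR$ is trivial.

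By duality, the kernel of $H^2(\hat X;\Z/n)\to H^2(X^\circ;\Z/n)$ is generated by the components of the singular fibers. These fibers are irreducible, so $\kappa+\ell F\equiv0\pmod n$ for some integer $\ell$. Pairing with $e_1$ gives $\ell\equiv1$. Thus $\kappa+F=\pi^*c_1(\omega_X\otimes L)$ is divisible by $n$, and so $c_1(\omega_X\otimes L)=n\eta$ for some $\eta\in H^2(X;\Z)$. The class $\eta$ has type $(1,1)$, so it is the Chern class of a line bundle, which is an $n$th root of $\omega_X\otimes L$. Hence $n$ divides $r$.

Finally, $\psi$ and the reduction of $\phi_M$ differ by a class in $H^1(E;\Z/n)$. This class vanishes on every $v_i$, so it is zero.
\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\tilde\psi$ be as in Proposition \ref{prop:contains}, and let $\psi$ be its reduction modulo
\[
n=\gcd\big(2g_E-2,\ \tilde\psi(v_1),\dots,\tilde\psi(v_k)\big).
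\]
The group $\Gamma_L$ contains $\Mod(E)[\tilde\psi]$ and the twists $T_{v_i}$, so it contains $\Mod(E)[\psi]$ by Theorem \ref{thm:closed}(2). By Lemma \ref{lem:root}, $\psi$ is a reduction of $\phi_M$. Together with \eqref{eq:easy}, this gives
\[
\Mod(E)[\phi_M]\le\Mod(E)[\psi]\le\Gamma_L\le\Mod(E)[\phi_M].\qedhere
\]
\end{proof}

\begin{thebibliography}{Lam81}

\bibitem[A'C75]{AC}
N. A'Campo, \emph{Le groupe de monodromie du d\'eploiement des singularit\'es isol\'ees de courbes planes I}, Math. Ann. \textbf{213} (1975), 1--32.

\bibitem[Ban26]{Ban}
I. Banerjee, \emph{Monodromy action on character varieties for Lefschetz pencils}, arXiv:2608.01700.

\bibitem[BS24]{BS24}
I. Banerjee and N. Salter, \emph{Monodromy and vanishing cycles for complete intersection curves}, arXiv:2408.06479.

\bibitem[BS25]{BS25}
I. Banerjee and N. Salter, \emph{Monodromy and vanishing cycles for sufficiently ample linear systems on simply connected surfaces}, arXiv:2512.04018.

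\bibitem[CL18]{CL}
R. Cr\'etois and L. Lang, \emph{The vanishing cycles of curves in toric surfaces I}, Compos. Math. \textbf{154} (2018), 1659--1697.

\bibitem[CS21]{CS21}
A. Calderon and N. Salter, \emph{Higher spin mapping class groups and strata of Abelian differentials over Teichm\"uller space}, Adv. Math. \textbf{389} (2021), 107926. Numbering as in arXiv:1906.03515.

\bibitem[CS23]{CS23}
A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of Abelian differentials}, J. Eur. Math. Soc. \textbf{25} (2023), 4719--4790. Numbering as in arXiv:2002.02472.

\bibitem[FM12]{FM}
B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[GS99]{GS}
R. Gompf and A. Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, American Mathematical Society, 1999.

\bibitem[Lam81]{Lam}
K. Lamotke, \emph{The topology of complex projective varieties after S. Lefschetz}, Topology \textbf{20} (1981), 15--51.

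\bibitem[LL26]{LL}
J. Lehman and T. Lewis, \emph{Flexible algebraic curves and fake vanishing cycles}, arXiv:2611.31551.

\bibitem[Qiu16]{Qiu}
Y. Qiu, \emph{Decorated marked surfaces: spherical twists versus braid twists}, Math. Ann. \textbf{365} (2016), 595--633.

\bibitem[Sal19]{Sal}
N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. \textbf{216} (2019), 153--213.

\bibitem[Ser93]{Ser}
V. Sergiescu, \emph{Graphes planaires et pr\'esentations des groupes de tresses}, Math. Z. \textbf{214} (1993), 477--490.

\bibitem[Shi10]{Shi}
I. Shimada, \emph{Generalized Zariski--van Kampen theorem and its application to Grassmannian dual varieties}, Internat. J. Math. \textbf{21} (2010), 591--637.

\bibitem[Sti01]{Sti}
A. Stipsicz, \emph{Spin structures on Lefschetz fibrations}, Bull. London Math. Soc. \textbf{33} (2001), 466--472.

\end{thebibliography}

\end{document}
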